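\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\title[A sharp Banach space-valued ergodic theorem]{A sharp Banach space-valued ergodic theorem without tilings and the approximation of the integrated density of states}
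\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study almost additive, Banach space-valued functions on the finite subsets of a coloured countable amenable group. We show that the mean value of such a function can be computed from the pattern frequencies on a single, arbitrary finite set, with an error of order $s\log(1/s)$, where $s$ is the normalised boundary term of that set. No tiling or quasi-tiling is used, and the constants do not depend on the group. The estimate is optimal already for triangles in $\ZZ^2$. It applies to the uniform approximation of the integrated density of states (IDS), and the logarithm cannot be removed in this special case either.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the speed at which almost additive set functions on an amenable group approach their mean value. The functions take values in a Banach space and depend on a colouring of the group. The guiding example is the eigenvalue counting function of a finite range operator, whose mean value is the \emph{integrated density of states} (IDS).

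Lenz, Schwarzenberger and Veseli\'c \cite{LSV} showed that the mean value $\overline F$ of such a function $F$, with boundary term $b$, satisfies
\begin{equation}\label{eq:LSV}
\Big\|\overline F-\sum_{P\in\cP(Q)}\nu_P\frac{\tilde F(P)}{|Q|}\Big\|\le\frac{b(Q)}{|Q|},
\end{equation}
provided that $Q$ belongs to a F\o lner sequence of sets which tile the group along symmetric grids. Here $\nu_P$ is the frequency of the pattern $P$. We determine what becomes of their ergodic theorem when the tiling hypothesis is dropped. It holds for every countable amenable group and every finite set $Q$, once $s=b(Q)/|Q|$ is replaced by
\[
27\,s\Big(1+\log\frac{C+D}{s}\Big),
\]
where $C$ and $D$ bound $F$ and $b$ per unit volume. This applies verbatim to the usual boundary terms, such as multiples of the size of the $R$-boundary. A general boundary term enters through an envelope $b^*$, which is again a boundary term. The logarithm is necessary, and $b^*$ cannot be replaced by $b$.

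\medskip

The paper is organised as follows. Section 2 fixes the setting. In Section 3 we prove the ergodic theorem. In place of a tiling we use all translates of $Q$ at once, and we remove their overlaps by taking repeated unions and intersections of random sets. Section 4 contains the resulting estimate for the IDS and states three lower bounds. In Section 5 we first show that the ergodic theorem is sharp on $\ZZ^2$. One might still hope that eigenvalue counting functions obey \eqref{eq:LSV} up to a constant. We show that they do not. On $\ZZ\wr\ZZ$ our estimate, which is uniform in the operator, has the optimal order. On $\ZZ^2$ it is optimal up to a doubly logarithmic factor, which we have not been able to remove. Section 6 lists open problems, and the appendix contains some elementary facts.

\medskip

We now discuss earlier work. The theorem of \cite{LSV} extends one for cubes in $\ZZ^d$ from \cite{LMV}. The closest later result is due to Pogorzelski and Schwarzenberger \cite[Theorem 5.5]{PS}, who established the existence of $\overline F$ on all countable amenable groups by means of Ornstein--Weiss quasi-tilings. Their formula for $\overline F$ and their error estimate involve an auxiliary parameter $\varepsilon$ and $\lceil\log\varepsilon/\log(1-\varepsilon)\rceil$ tiles, each very invariant with respect to the preceding ones. Quasi-tilings also underlie the extensions to unimodular groups \cite{Po} and to random fields with infinitely many colours \cite{SSV}; see \cite{KSSV} for recent concentration estimates. Brice\~no and Iommi \cite{BI} approximate almost additive functions by additive ones on residually finite groups. What is new here is the formula for $\overline F$ along an arbitrary F\o lner sequence, the estimate in terms of one arbitrary set, and its optimality.

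For regular domains in Euclidean space, a logarithmic loss arises from a decomposition into dyadic cubes, as in Courant's remainder estimate for Weyl's law \cite{Co}. That argument depends on the geometry of cubes. Our substitute, Proposition \ref{prop:frac}, is an approximate two-sided relative of the Shearer-type inequalities for submodular functions \cite{MT}. It is also related to the theorem of Kalton and Roberts \cite{KR} on set functions with bounded additivity defect. The recursion in its proof is Ar\i kan's polarisation of the erasure channel \cite{Ar}. Other borrowed ideas are credited where they occur.

\section{Basics and notation}

Let $G$ be a countable amenable group and $\cF(G)$ the set of its finite subsets. For $K,A\in\cF(G)$ put
\[
\partial_KA:=\{g\in G\mid Kg\text{ meets both }A\text{ and }G\setminus A\}.
\]
Non-empty sets $U_j\in\cF(G)$ form a \emph{F\o lner sequence} if $|\partial_KU_j|/|U_j|\to0$ for every $K\in\cF(G)$. If $G$ has a finite symmetric generating set, the distance of $x$ and $y$ is the word length of $xy^{-1}$, so that right translations are isometries. We then write $B_R$ for the ball of radius $R$ around the unit element, $\partial^RA:=\partial_{B_R}A$ and $A_R:=A\setminus\partial^RA$. In this case the F\o lner property need only be checked for $K=B_1$.

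A \emph{colouring} is a map $\cC$ from $G$ to a finite set $\mathcal A$. The elements of $\cP(Q):=\mathcal A^Q$ are the \emph{patterns} on $Q\in\cF(G)$. A pattern $P$ \emph{occurs at} $g$ if $\cC(xg)=P(x)$ for all $x\in Q$. The number of such $g$ with $Qg\subseteq U$ is denoted by $\sharp_P(U)$. The \emph{frequency} of $P$ along $(U_j)$ is $\nu_P:=\lim_j\sharp_P(U_j)/|U_j|$, whenever this limit exists.

\begin{Definition}[\cite{LSV}]
A function $b:\cF(G)\to[0,\infty)$ is a \emph{boundary term} if it is invariant under right translations, $b(U_j)/|U_j|\to0$ along every F\o lner sequence, and $b(A)\le D|A|$ for some constant $D$ and all $A$. A function $F$ from $\cF(G)$ to a Banach space is \emph{almost additive} with boundary term $b$ if
\[
\Big\|F\Big(\bigcup_iA_i\Big)-\sum_iF(A_i)\Big\|\le\sum_ib(A_i)
\]
for all finite families of pairwise disjoint sets. It is \emph{$\cC$-invariant} if $F(Ag)=F(A)$ whenever $\cC|_A$ occurs at $g$.
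\end{Definition}

If $F$ has both properties, splitting into singletons shows that $\|F(A)\|\le C|A|$ for some $C>0$. For $P\in\cP(Q)$ we set $\tilde F(P):=F(Qg)$ if $P$ occurs at $g$, and $\tilde F(P):=0$ if $P$ occurs nowhere.

\begin{Definition}
A \emph{gauge} is a right invariant function $\beta:\cF(G)\to[0,\infty)$ with $\beta(\emptyset)=0$ and
\begin{equation}\label{eq:gauge}
\beta(A\cup B)+\beta(A\cap B)\le\beta(A)+\beta(B),\qquad
\beta(A\setminus B)+\beta(B\setminus A)\le\beta(A)+\beta(B)
\end{equation}
for all $A,B$. The \emph{envelope} of a boundary term $b$ is
\[
b^*(A):=\inf\{\beta(A)\mid\beta\text{ is a gauge and }\beta\ge b\text{ on }\cF(G)\}.
\]
\end{Definition}

\begin{Lemma}\label{lem:gauge}
\begin{itemize}
\item[(a)] The functions $A\mapsto|A|$ and $A\mapsto|\partial_KA|$ are gauges, and so are their non-negative linear combinations.
\item[(b)] If $b$ is a boundary term, then so is $b^*$, with the same constant $D$. If $b$ is also a gauge, then $b^*=b$.
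\item[(c)] Given a gauge $\beta$ and $A_1,\dots,A_r\in\cF(G)$, there are pairwise disjoint sets $A_i'\subseteq A_i$ with $\bigcup A_i'=\bigcup A_i$ and $\beta(A_i')\le\beta(A_i)$.
\end{itemize}
\end{Lemma}

We prove the lemma in the appendix. Our standing hypotheses are the following.

\begin{assumption}\label{ass}
$G$ is a countable amenable group with a colouring $\cC$, and $(U_j)$ and $(Q_n)$ are F\o lner sequences. The frequencies along $(U_j)$ exist for all patterns in $\bigcup_n\cP(Q_n)$.
\end{assumption}

A \emph{window} is any non-empty $Q\in\cF(G)$ such that all patterns on $Q$ have frequencies along $(U_j)$.

\section{An ergodic theorem}

With $C$ and $D$ as above we put $M:=C+D$ and
\[
\omega(s):=27\,s\Big(1+\log\frac Ms\Big)\quad(0<s\le M),\qquad\omega(0):=0 .
\]
This function is continuous and increasing.

\begin{Theorem}\label{thm:erg}
Assume \ref{ass}, and let $F$ be $\cC$-invariant and almost additive with boundary term $b$. Then the limits
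\[
\overline F:=\lim_{j\to\infty}\frac{F(U_j)}{|U_j|}=\lim_{n\to\infty}\sum_{P\in\cP(Q_n)}\nu_P\frac{\tilde F(P)}{|Q_n|}
\]
exist and coincide. For every window $Q$ and every $j$,
\begin{equation}\label{eq:main}
\Big\|\frac{F(U_j)}{|U_j|}-\sum_{P\in\cP(Q)}\nu_P\frac{\tilde F(P)}{|Q|}\Big\|
\le\omega\Big(\frac{b^*(Q)}{|Q|}\Big)+M\frac{|\partial_{QQ^{-1}}U_j|}{|U_j|}
+C\sum_{P\in\cP(Q)}\Big|\frac{\sharp_P(U_j)}{|U_j|}-\nu_P\Big| .
\end{equation}
\end{Theorem}

The proof rests on two auxiliary results. In both, $U\in\cF(G)$ is fixed, $\beta\ge b$ is a gauge, and $F$ is almost additive with $\|F(A)\|\le C|A|$. No invariance of $F$ is needed.

We begin with two consequences of almost additivity. For $A'\subseteq A$,
\begin{equation}\label{eq:sub}
\|F(A)-F(A')\|\le b(A')+b(A\setminus A')+\|F(A\setminus A')\|\le\beta(A')+M|A\setminus A'| .
\end{equation}
For arbitrary $A$ and $B$,
\begin{equation}\label{eq:mod}
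\|F(A\cup B)+F(A\cap B)-F(A)-F(B)\|\le\tfrac52\big(\beta(A)+\beta(B)\big).
\end{equation}
Indeed, the partitions $A\cup B=A\sqcup(B\setminus A)$ and $B=(A\cap B)\sqcup(B\setminus A)$ bound the left side by $\beta(A)+\beta(A\cap B)+2\beta(B\setminus A)$. Average this with the bound in which $A$ and $B$ are exchanged, and use \eqref{eq:gauge}.

\begin{Lemma}\label{lem:polar}
Let $p\in[0,1]$ and let $Y$ be a random subset of $U$ with $\PP(x\in Y)\le p$ for all $x\in U$. For every integer $k\ge0$,
\[
\|\EE F(Y)-pF(U)\|\le\big(1+\tfrac52k\big)\EE\beta(Y)+2M|U|\big(\tfrac34\big)^{k/2}\sqrt{p(1-p)}+M\big(p|U|-\EE|Y|\big).
\]
\end{Lemma}

\begin{proof}
We use induction on $k$, for all $Y$ and $p$ simultaneously. If $p\le\frac12$, the left side is at most $2Cp|U|$. If $p>\frac12$, then by \eqref{eq:sub} it is at most
\[
C(1-p)|U|+\EE\beta(Y)+M\,\EE|U\setminus Y|\le\EE\beta(Y)+2M(1-p)|U|+M\big(p|U|-\EE|Y|\big).
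\]
As $\min\{p,1-p\}\le\sqrt{p(1-p)}$, this settles $k=0$.

Suppose the claim holds for $k$, and let $Y'$ be an independent copy of $Y$. The sets $Y^+:=Y\cup Y'$ and $Y^-:=Y\cap Y'$ satisfy the hypothesis with $p^+:=2p-p^2$ and $p^-:=p^2$. We have
\[
p^++p^-=2p,\qquad\EE|Y^+|+\EE|Y^-|=2\EE|Y|,\qquad\EE\beta(Y^+)+\EE\beta(Y^-)\le2\EE\beta(Y),
\]
and, by the Cauchy--Schwarz inequality,
\[
\sum_\pm\sqrt{p^\pm(1-p^\pm)}=\sqrt{p(1-p)}\Big(\sqrt{p(1+p)}+\sqrt{(1-p)(2-p)}\Big)\le\sqrt3\,\sqrt{p(1-p)} .
\]
Moreover, \eqref{eq:mod} gives $\|\EE F(Y)-\frac12(\EE F(Y^+)+\EE F(Y^-))\|\le\frac52\EE\beta(Y)$. Averaging the inequalities for $Y^+$ and $Y^-$ now yields the claim for $k+1$.
\end{proof}

\begin{Proposition}\label{prop:frac}
Let $A_1,\dots,A_r\subseteq U$ cover each point at most $q$ times, where $q\ge1$ is an integer. Suppose that $\frac1q\sum_i\beta(A_i)\le s|U|$ with $0<s\le M$, and put $\delta:=|U|-\frac1q\sum_i|A_i|$. Then
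\[
\Big\|F(U)-\frac1q\sum_{i=1}^rF(A_i)\Big\|\le\omega(s)|U|+M\delta .
\]
\end{Proposition}

\begin{proof}
Let $t:=s/M$. Form a random set $I$ by selecting each index independently with probability $t/q$, and put
\[
Y:=\bigcup_{i\in I}A_i,\qquad\xi:=\sum_{i\in I}|A_i|-|Y| .
\]
Then $\PP(x\in Y)\le t$ and $\EE\beta(Y)\le\EE\sum_{i\in I}\beta(A_i)\le ts|U|$. A point lying in $a$ selected sets contributes at most $\binom a2$ to $\xi$. Hence
\[
\EE\xi\le\tfrac12t^2|U|,\qquad t|U|-\EE|Y|=t\delta+\EE\xi .
\]
Apply Lemma \ref{lem:gauge}(c) to the selected sets. This gives a partition $Y=\bigsqcup_{i\in I}A_i'$ with $\sum_{i\in I}|A_i\setminus A_i'|=\xi$. By almost additivity and \eqref{eq:sub},
\[
\Big\|F(Y)-\sum_{i\in I}F(A_i)\Big\|\le2\sum_{i\in I}\beta(A_i)+M\xi .
\]
We take expectations, apply Lemma \ref{lem:polar} with $p=t$, and divide by $t$. The result is
\[
\Big\|F(U)-\frac1q\sum_iF(A_i)\Big\|\le\Big[\big(3+\tfrac52k\big)s+Mt+2M\big(\tfrac34\big)^{k/2}t^{-1/2}\Big]|U|+M\delta .
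\]
Choose $k:=\lceil3\log(1/t)/\log(4/3)\rceil\le1+10.5\log(1/t)$. Then $(3/4)^{k/2}\le t^{3/2}$, so the bracket is at most $s\,(8.5+26.25\log(1/t))\le\omega(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $U=U_j$ and $\Gamma:=\{g\mid Qg\subseteq U\}$. For any $x\in Q$ we have
$U\setminus\partial_{QQ^{-1}}U\subseteq x\Gamma\subseteq U$, and so $0\le|U|-|\Gamma|\le|\partial_{QQ^{-1}}U|$. The family $(Qg)_{g\in\Gamma}$ covers each point at most $|Q|$ times.

Note that $b^*(Q)/|Q|\le D<M$. Given $s\in(b^*(Q)/|Q|,M]$, choose a gauge $\beta\ge b$ with $\beta(Q)\le s|Q|$ and apply Proposition \ref{prop:frac} with $q=|Q|$. Letting $s$ decrease to $b^*(Q)/|Q|$, we obtain
\begin{equation}\label{eq:slide}
\Big\|F(U)-\frac1{|Q|}\sum_{g\in\Gamma}F(Qg)\Big\|\le\omega\Big(\frac{b^*(Q)}{|Q|}\Big)|U|+M|\partial_{QQ^{-1}}U| .
\end{equation}
Since $\sum_{g\in\Gamma}F(Qg)=\sum_P\sharp_P(U)\tilde F(P)$ and $\|\tilde F(P)\|\le C|Q|$, this proves \eqref{eq:main}.

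Now take $Q=Q_n$. The last two terms of \eqref{eq:main} vanish as $j\to\infty$. The first vanishes as $n\to\infty$, by Lemma \ref{lem:gauge}(b). Thus $F(U_j)/|U_j|$ is a Cauchy sequence, and the sums over $\cP(Q_n)$ converge to its limit.
\end{proof}

Letting $j\to\infty$ in \eqref{eq:main} gives the counterpart of \eqref{eq:LSV}.

\begin{Corollary}\label{cor}
In the situation of Theorem \ref{thm:erg}, every window $Q$ satisfies
\[
\Big\|\overline F-\sum_{P\in\cP(Q)}\nu_P\frac{\tilde F(P)}{|Q|}\Big\|\le\omega\Big(\frac{b^*(Q)}{|Q|}\Big).
\]
If there is only one colour, every non-empty finite set is a window and the sum equals $F(Q)/|Q|$.
\end{Corollary}

\begin{Remark}
By \eqref{eq:slide}, along any F\o lner sequence a bounded almost additive $F$ is approximated per unit volume by the additive functions $U\mapsto\sum_{g\in U}F(Q_ng)/|Q_n|$. Thus $F$ is asymptotically additive, on every countable amenable group. In \cite{BI} this conclusion is reached for residually finite groups, from a weaker hypothesis which involves only certain partitions.
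\end{Remark}

For general boundary terms, $b(Q)$ itself does not control the error.

\begin{Example}
Let $G=\ZZ$ have one colour, and let $Q=\{0,1,3\}$ and $F(A):=|A\cap\partial^2A|$. Put $b(A):=0$ if $A$ is a translate of $Q$, and $b(A):=4F(A)$ otherwise. Suppose that $A$ is partitioned into $r$ translates of $Q$ and further sets $A_i$, and let $\sigma:=\sum F(A_i)$. Clearly $F(A)\le3r+\sigma$. The hole $g+2$ of $Q+g$ lies in no translate of $Q$ disjoint from $Q+g$. If it lies in $A_i$, it is counted by $F(A_i)$. So at most $\sigma$ holes are filled, and $F(A)\ge3(r-\sigma)$. Hence $F$ is almost additive with boundary term $b$. Yet $b(Q)=0$, $F(Q)/|Q|=1$ and $\overline F=0$.
\end{Example}

\section{Approximation of the IDS}

Let $G$ be finitely generated and $\cH$ a finite dimensional Hilbert space. We call a selfadjoint operator $H$ on $\ell^2(G,\cH)$ \emph{$\cC$-invariant of range $R$} if its matrix blocks have two properties: $H(x,y)=0$ when $x$ and $y$ have distance greater than $R$, and $H(xg,yg)=H(x,y)$ when $\cC|_{B_Rx\cup B_Ry}$ occurs at $g$. Let $H[A]$ be the compression of $H$ to $\ell^2(A,\cH)$, and let $n(H[A])(E)$ be the number of its eigenvalues in $(-\infty,E]$. We work in the space of bounded right-continuous functions with the supremum norm and put
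\[
F_H(A):=\frac{n(H[A_R])}{\dim\cH},\qquad
N_H^Q:=\sum_{P\in\cP(Q)}\nu_P\frac{\tilde F_H(P)}{|Q|},\qquad
\rho(Q):=\min\Big\{1,\frac{|\partial^RQ|}{|Q|}\Big\}.
\]

\begin{Theorem}\label{thm:ids}
Assume \ref{ass} and let $H$ be $\cC$-invariant of range $R$. Then $n(H[U_j])/(|U_j|\dim\cH)$ converges uniformly to a function $N_H$, the IDS. With $\omega(s)=27s(1+\log(2/s))$, every window $Q$ satisfies
\begin{equation}\label{eq:ids}
\|N_H-N_H^Q\|_\infty\le\omega(\rho(Q))
\end{equation}
and, for all $j$,
\[
\Big\|\frac{n(H[U_j])}{|U_j|\dim\cH}-N_H\Big\|_\infty\le2\omega(\rho(Q))+2\frac{|\partial_{QQ^{-1}}U_j|}{|U_j|}+\sum_{P\in\cP(Q)}\Big|\frac{\sharp_P(U_j)}{|U_j|}-\nu_P\Big|+\rho(U_j).
\]
\end{Theorem}

\begin{proof}
We use the decoupling argument of \cite{LSV}. The function $F_H$ is $\cC$-invariant and bounded with $C=1$. If $A=\bigsqcup A_i$, then $\bigoplus_iH[(A_i)_R]$ arises from $H[A_R]$ by deleting at most $\dim\cH\sum_i|A_i\setminus(A_i)_R|$ rows and the corresponding columns. By Cauchy interlacing, $F_H$ is almost additive with $b(A)=|A\setminus A_R|$. Thus $D=1$, and $b^*(Q)\le\rho(Q)|Q|$ by Lemma \ref{lem:gauge}(a). Interlacing also gives
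\begin{equation}\label{eq:inter}
0\le n(H[A])/\dim\cH-F_H(A)\le|A\setminus A_R| .
\end{equation}
Now apply Theorem \ref{thm:erg} and Corollary \ref{cor}.
\end{proof}

For symmetric tiles, \cite{LSV} gives \eqref{eq:ids} with $4|\partial^RQ|/|Q|$ on the right. Neither bound depends on $\dim\cH$ or on the entries of $H$. The next theorem shows that no bound of this kind has smaller order than \eqref{eq:ids} for general windows. It also shows that a linear bound fails even if the constant may depend on $H$. We use the triangles
\[
\Delta_L:=\{x\in\ZZ^2\mid x_1\ge0,\ x_2\ge0,\ x_1+x_2<L\},
\]
for which $\rho(\Delta_L)$ is of order $1/L$.

\begin{Theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds.
\begin{itemize}
\item[(a)] On $\ZZ\wr\ZZ$ with one colour there are a F\o lner sequence $(Q_n)$ and invariant operators $H_n$ of range $1$ such that, for all large $n$,
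\[
\|N_{H_n}-N_{H_n}^{Q_n}\|_\infty\ge c\,\rho(Q_n)\log\frac1{\rho(Q_n)} .
\]
\item[(b)] On $\ZZ^2$ with one colour there are invariant operators $H_L$ of range $1$ such that, for all large $L$,
\[
\|N_{H_L}-N_{H_L}^{\Delta_L}\|_\infty\ge c\,\frac{\log L}{L\log\log L}.
\]
\item[(c)] There are a colouring $\cC$ of $\ZZ^2$, whose frequencies all exist along squares, and a single $\cC$-invariant operator $H$ of range $1$ with $\limsup_{L\to\infty}L\,\|N_H-N_H^{\Delta_L}\|_\infty=\infty$.
\end{itemize}
\end{Theorem}

The proof is given in Subsections \ref{sec:per}--\ref{sec:single}.

\section{Applications and sharpness}

In this section $c>0$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

\subsection{Abelian groups}
Let $G=\ZZ^2$ have one colour, and let $\per(A)$ be the number of lattice edges leaving $A$. By Lemma \ref{lem:gauge}(a) this is a gauge. Let $m_t(A)$ be the number of $x\in\ZZ^2$ such that at least two of the points $x$, $x+te_1$, $x+te_2$ lie in $A$. Since $m_t(A)\le\frac32|A|$, we may define
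\[
F(A):=\sum_{t=1}^\infty\frac{m_t(A)}{t^2}.
\]
The majority rule is familiar from Aarnes's quasi-measures \cite{Aa}. Bounding non-monotonicity along lines by the perimeter, as we do below, is an idea from \cite{CKN}.

\begin{Proposition}
The function $F$ is almost additive with $b=b^*=24\per$, and
\[
\overline F-\frac{F(\Delta_L)}{|\Delta_L|}\ge\frac{\log L}{L},\qquad\text{whereas}\qquad\frac{b(\Delta_L)}{|\Delta_L|}=\frac{192}{L+1}.
\]
Hence $\omega(s)$ cannot be replaced by $o(s\log(1/s))$ in Theorem \ref{thm:erg} or Corollary \ref{cor}.
\end{Proposition}

\begin{proof}
Let $A=\bigsqcup_{i\ge1}A_i$. Label the points of $A_i$ by $i$ and all other points by $0$. At most $\sigma:=\sum\per(A_i)$ edges join different labels. The difference $m_t(A)-\sum m_t(A_i)$ is the number of $x$ for which $x$, $x+te_1$, $x+te_2$ carry three different labels.

Call $y$ a \emph{$v$-peak} if its label differs from those of both $y+v$ and $y-v$. Fix $x$ as above and use coordinates with origin $x$ and unit $t$. We claim that one of the following holds:
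\[
\begin{array}{ll}
(1,0)\text{ is a }(1,0)\text{-peak},&(0,1)\text{ is a }(-2,1)\text{-peak},\\
(0,1)\text{ is a }(0,1)\text{-peak},&(1,0)\text{ is a }(1,-2)\text{-peak},\qquad(0,0)\text{ is a }(2,-2)\text{-peak}.
\end{array}
\]
If the first two fail, then $(2,0)$ has the label of $(1,0)$, and therefore $(-2,2)$ has the label of $(0,1)$. If the next two fail, then likewise $(2,-2)$ has the label of $(1,0)$. The fifth statement follows.

For a fixed direction $v$, cut each line $y+\ZZ v$ into maximal runs of constant label. There are at most $\|v\|_1\sigma$ finite runs, and a $tv$-peak lies in a run $I$ with $|I|\le2t-1$. Consequently
\[
\sum_{t\ge1}\frac{\#\{tv\text{-peaks}\}}{t^2}\le\sum_{I\text{ finite}}|I|\sum_{t\ge(|I|+1)/2}\frac1{t^2}\le2\|v\|_1\sigma .
\]
The norms of our five directions add up to $12$. Thus $0\le F(A)-\sum F(A_i)\le24\sigma$.

By dominated convergence, $\overline F=\sum t^{-2}$. If two of the points $x$, $x+te_1$, $x+te_2$ lie in $\Delta_L$, then all three do. Hence $m_t(\Delta_L)=|\Delta_{L-t}|$. For $t\le L$ we have $|\Delta_L|-|\Delta_{L-t}|\ge t(L+1)/2$, and so $\overline F|\Delta_L|-F(\Delta_L)\ge\frac{L+1}2\log L$. Finally, $|\Delta_L|=L(L+1)/2$ and $\per(\Delta_L)=4L$.
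\end{proof}

\subsection{Periodic operators}\label{sec:per}
The \emph{signature} $\sig J$ of a selfadjoint matrix is the number of its positive eigenvalues minus the number of its negative ones. Thus $n(J)(0)+n(J)(0-)$ equals the size of $J$ minus $\sig J$. Suppose that $\sig H[U_j]=o(|U_j|)$. Then $N_H(0)+N_H(0-)=1$. Comparing this with $N_H^Q(0)+N_H^Q(0-)$, and using \eqref{eq:inter} and $\sum_P\nu_P=1$, we find
\begin{equation}\label{eq:sig}
\|N_H-N_H^Q\|_\infty\ge\frac{\min_g\sig H[Qg]}{2|Q|\dim\cH}.
\end{equation}

We therefore construct a matrix of signature zero with principal submatrices of large signature. Its recursive shape is modelled on the diamond graphs of metric embedding theory \cite{NR}. We regard real symmetric matrices as weighted graphs and use the rules (R1)--(R3) of Proposition \ref{prop:rules}.

Fix integers $k\ge1$ and $\ell\ge3$ and an even $m\ge2$. Put $\ell_j:=\ell m^j$ and $T:=\ell_k$. We call the elements of $W:=\{0,1\}^k$ \emph{wires}, and write $w^j$ for $w$ with its $j$-th bit flipped. Define matrices on $\RR^W$ by
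\[
(Z_ju)(w):=u(w)+2u(w^j),\qquad(\Lambda u)(w):=\lambda(-1)^{w_1}u(w),
\]
where $\lambda$ is a large absolute constant. Next define words whose letters are matrices, with exponents denoting repetition:
\[
\mathbf B_0:=0^{\,2\ell-2},\qquad
\mathbf B_j:=\Lambda,\ Z_j,\ (\mathbf B_{j-1},0)^m,\ 0,\ -Z_j,\ -\Lambda,\ 0 .
\]
Write $\mathbf B_k=V_1,\dots,V_h$. Let $J$ be the symmetric matrix on $\cV:=\{1,\dots,h\}\times W$ with quadratic form
\[
\sum_{r=1}^h\langle u_r,V_ru_r\rangle+2\sum_{r=1}^{h-1}(-1)^r\langle u_r,u_{r+1}\rangle,\qquad u_r\in\RR^W .
\]
Its graph has degree at most $3$. The lengths $h_j$ of the words $\mathbf B_j$ obey $h_j+8\le m(h_{j-1}+8)$, whence
\begin{equation}\label{eq:size}
|\cV|\le4T\,2^k .
\end{equation}

We assign a \emph{time} to each letter, and thereby to each vertex. The word $\mathbf B_k$ starts at time $0$. In a copy of $\mathbf B_j$, $j\ge1$, which starts at time $t$, the first two letters have time $t$ and the last four have time $t+\ell_j$. The $a$-th copy of $\mathbf B_{j-1}$ in it starts at $t+(a-1)\ell_{j-1}$, and the zero following that copy has time $t+a\ell_{j-1}$. In a copy of $\mathbf B_0$ which starts at $t$, consecutive pairs of letters have times $t+1,\dots,t+\ell-1$. Along the word, time increases in steps of $0$ or $1$, and the letters $\pm Z_j$ have times in $\ell_j\ZZ$.

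A \emph{cut} is a map $\tau:W\to\{0,\dots,T-1\}$ with $\lfloor\tau(w)/\ell_j\rfloor=\lfloor\tau(w^j)/\ell_j\rfloor$ for all $w$ and $1\le j\le k$. Let $\cV_\tau$ consist of the vertices $(r,w)$ of time at most $\tau(w)$, and put
\[
s(\tau):=\frac12\sum_{j=1}^k\#\Big\{w\in W\ \Big|\ \lfloor\tau(w)/\ell_{j-1}\rfloor-\lfloor\tau(w^j)/\ell_{j-1}\rfloor\text{ is odd}\Big\}.
\]

\begin{Lemma}\label{lem:J}
We have $\sig J=0$ and $\sig J[\cV_\tau]=s(\tau)$ for every cut $\tau$. If $s(\tau)=0$, then $|\sig J[\cV\setminus\cV_\tau]|\le2^{k+1}$.
\end{Lemma}

\begin{proof}
By (R1), consecutive letters $V,0,V'$ can be replaced by $V+V'$ on any set of wires which $V$ and $V'$ do not couple to other wires. Also by (R1), two consecutive zeros on a single wire can be deleted if some letter precedes them. Both operations preserve the signature and the alternation of signs along each wire.

A \emph{$j$-cube} is a set of wires obtained by fixing $w_{j+1},\dots,w_k$. The letters of $\mathbf B_j$ couple only wires in the same $j$-cube. We claim that on a $j$-cube a complete copy of $\mathbf B_j$ can be reduced to $0,0$, and can hence be deleted if a letter precedes it. This is clear for $j=0$. For $j\ge1$, delete the copies of $\mathbf B_{j-1}$ and then $m$ zeros. What remains reduces as
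\[
\Lambda,Z_j,0,-Z_j,-\Lambda,0\quad\longrightarrow\quad\Lambda,0,-\Lambda,0\quad\longrightarrow\quad0,0 .
\]
This proves the claim, and $j=k$ gives $\sig J=0$.

Now write $\tau(w)=\sum_{j=1}^ka_j(w)\ell_{j-1}+a_0(w)$ with $0\le a_0<\ell$ and $0\le a_j<m$ for $j\ge1$. The part of the wire $w$ in $\cV_\tau$ reads
\[
\Lambda,Z_k,(\mathbf B_{k-1},0)^{a_k},\ \dots,\ \Lambda,Z_1,(\mathbf B_0,0)^{a_1},\ 0^{\,2a_0}.
\]
Since $\tau$ is a cut, $\lfloor\tau/\ell_j\rfloor$ is constant on $j$-cubes. So each displayed copy of $\mathbf B_j$ is complete on the whole $j$-cube of $w$, and can be deleted there. After also deleting pairs of zeros, the wire $w$ reads
\[
\Lambda,Z_k,0^{\,\varepsilon_k(w)},\ \dots,\ \Lambda,Z_1,0^{\,\varepsilon_1(w)},\qquad\varepsilon_j(w):=a_j(w)\bmod2 .
\]
Without the $\Lambda$-vertices, this matrix is a direct sum of blocks, one for each $j$ and each pair $\{w,w^j\}$. Such a block is $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ with $\varepsilon_j(w)+\varepsilon_j(w^j)$ leaves of diagonal entry zero, attached to distinct vertices. For $0,1,2$ leaves its determinant is $-3,-1,1$, and by (R2) its signature is $0,1,0$. As $m$ is even, the signatures of the blocks add up to $s(\tau)$.

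The inverses of the blocks have norm at most an absolute constant $c_0$. The coupling between the blocks and the $\Lambda$-vertices has norm at most $2$. Hence the Schur complement on the $\Lambda$-vertices differs by at most $4c_0$ in norm from a diagonal matrix with equally many entries $\lambda$ and $-\lambda$. We fix $\lambda>4c_0$. Then this Schur complement has signature zero, and $\sig J[\cV_\tau]=s(\tau)$.

Finally, exactly one edge on each wire joins $\cV_\tau$ to its complement, and no other edge does. The last assertion follows from (R3).
\end{proof}

To place $J$ in a group, take paths $\gamma_w:\{0,\dots,T\}\to G$, $w\in W$, which start at the unit element, make steps of length at most one, and satisfy
\begin{equation}\label{eq:meet}
\gamma_w(t)=\gamma_{w^j}(t)\qquad\text{whenever }t\in\ell_j\ZZ .
\end{equation}
They have a common endpoint $\gamma$. For a vertex $v$ of time $t$ on the wire $w$ put $\pi(v):=\gamma_w(t)$. Let $\cH:=\mathbb C^\cV$, and let $H$ act on $\ell^2(G,\cH)=\ell^2(G\times\cV)$ as the direct sum of copies of $J$ on the sets $\{(\pi(v)g,v)\mid v\in\cV\}$, $g\in G$. This operator is translation invariant and has range $1$. For $Q\in\cF(G)$,
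\begin{equation}\label{eq:sum}
\sig H[Q]=\sum_{g\in G}\sig J[\cV^g],\qquad\cV^g:=\{v\mid\pi(v)g\in Q\}.
\end{equation}
Only $g\in\partial_{\pi(\cV)}Q$ contribute, so \eqref{eq:sig} applies. If $\cV^g$, or its complement, is a non-empty proper initial segment on every wire, then by \eqref{eq:meet} that set has the form $\cV_\tau$ for a cut $\tau$.

\subsection{A wreath product}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Write the elements of $\ZZ\wr\ZZ$ as $(x,p)$, with finitely supported lamp values $x\in\ZZ^\ZZ$ and position $p\in\ZZ$, and with product $(y,q)(x,p)=(x+y(\cdot-p),p+q)$. Left multiplication by one of the four standard generators changes $p$ or $x_p$ by $\pm1$. Put $x_*:=n^3-n^2-\sum_{r\in\ZZ}x_r$. Let $Q_n$ consist of those $(x,p)$ for which $p$ and the support of $x$ lie in $[0,n^2)$ and
\begin{equation}\label{eq:simplex}
x_r\ge0\qquad\text{for all }r\in\{0,\dots,n^2-1\}\cup\{*\}.
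\end{equation}
Under the uniform distribution on $Q_n$, these $n^2+1$ variables are uniformly distributed among non-negative integers with sum $n^3-n^2$. Counting such tuples gives, for $r\ne r'$ and integers $a,a'\ge0$,
\begin{equation}\label{eq:prob}
\PP(x_r=a)\le\frac1n,\qquad\PP(x_r=a,\ x_{r'}=a')\le\frac1{n^2},\qquad\PP(x_r\ge a)\le\Big(1-\frac1n\Big)^a .
\end{equation}
A point of $Q_n$ has a neighbour outside $Q_n$ only if $p\in\{0,n^2-1\}$, $x_p=0$ or $x_*=0$. Hence $\rho(Q_n)\le20/n$, and $(Q_n)$ is a F\o lner sequence.

Let $k:=\lfloor\frac19\log_2n\rfloor$, $d:=2^k$, $m:=2$ and $\ell:=3d$. By \eqref{eq:size}, $|\cV|\le12d^3$. Identify $w\in W$ with $\sum w_j2^{j-1}$, and let $\oplus$ be bitwise addition modulo $2$. For $0\le i<d$, we call the time interval $[i\ell,(i+1)\ell]$ stage $i$. During stage $i$ the path $\gamma_w$ walks from position $0$ to $i\oplus w$, lowers that lamp $d$ times, walks back and waits. Flipping the $j$-th bit preserves each set $\{0,\dots,a2^j-1\}$, so \eqref{eq:meet} holds.

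Consider \eqref{eq:sum} for $Q=Q_n$. Call $g$ \emph{exceptional} if $\pi(\cV)g$ meets $Q_n$ and either leaves the position range $[0,n^2)$ or violates at least two of the inequalities \eqref{eq:simplex}. Let $(y,q)\in\pi(\cV)g\cap Q_n$ for such a $g$. Then either $q$ is within $d$ of an end of the range, or two of the variables $y_*$ and $y_r$, where $0\le r<n^2$ and $|r-q|<d$, are smaller than $d^2$. By \eqref{eq:prob} there are $O(d^6|Q_n|/n^2)$ such points. Each lies in at most $|\cV|$ of the sets $\pi(\cV)g$. As $d^9\le n$, there are $O(|Q_n|/n)$ exceptional elements.

Every other contributing $g=(x,p)$ violates exactly one inequality. There are two cases.
\begin{itemize}
\item It is the inequality for a lamp $r$. Then $g\in Q_n$ and $\gamma g\notin Q_n$, and the wire $w$ leaves $Q_n$ during stage $(r-p)\oplus w$. The stages of $w$ and $w^j$ differ in the $j$-th bit. By Lemma \ref{lem:J}, $\sig J[\cV^g]=kd/2$.
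\item It is $x_*\ge0$. Then $g\notin Q_n$ and $\gamma g\in Q_n$. Since $x_*$ grows by $d$ in every stage, all wires enter $Q_n$ during the same stage. Thus $\cV^g=\cV\setminus\cV_\tau$ with $s(\tau)=0$, and $\sig J[\cV^g]\ge-2d$.
\end{itemize}
The sets $Q_n\setminus\gamma^{-1}Q_n$ and $\gamma^{-1}Q_n\setminus Q_n$ have the same size $\zeta$. By \eqref{eq:prob},
\[
\zeta\ge|Q_n|\,\PP(x_*<d^2)\ge\frac{d^2|Q_n|}{2n}.
\]
For large $n$ we conclude that
\[
\sig H[Q_n]\ge\zeta d\Big(\frac k2-2\Big)-O\Big(\frac{|\cV||Q_n|}n\Big)\ge c\,\frac kn\,|\cV||Q_n| .
\]
By \eqref{eq:sig} the error is at least $c\,n^{-1}\log n$. Since $\rho(Q_n)\le20/n$, the claim follows.
\end{proof}

\subsection{Periodic operators on the square lattice}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Let $k$ be even, $m:=k$ and $\ell:=4k$, so that $T=4k^{k+1}$. Put
\[
u_w(t):=\Big\lfloor\frac t2+\frac1{4k}\sum_{j=1}^k(-1)^{w_j}\dist(t,\ell_j\ZZ)\Big\rfloor,\qquad
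\gamma_w(t):=-\big(u_w(t),\,t-u_w(t)\big).
\]
The expression inside the floor has increments in $[\frac14,\frac34]$ and is an integer for $t\in\ell\ZZ$. Hence the paths make steps $-e_1$ or $-e_2$, satisfy \eqref{eq:meet}, and end at $-(T/2,T/2)$. For $0\le z<T/2$ consider the cut $\tau_z(w):=\max\{t\mid u_w(t)\le z\}$. We claim that
\begin{equation}\label{eq:gain}
\sum_{0\le z<T/2}s(\tau_z)\ge k\,2^{k-1}\,\frac T8 .
\end{equation}
Fix $j$ and $w$ with $w_j=1$, and let $p_i:=u_w(i\ell_{j-1})$ and $p_i':=u_{w^j}(i\ell_{j-1})$. For $0\le i<T/\ell_{j-1}$,
\[
0\le p_i'-p_i=\frac{\ell_{j-1}}{2k}\dist(i,k\ZZ)\le\frac{\ell_{j-1}}4\le p_{i+1}-p_i .
\]
So for $p_i\le z<p_i'$ we have $\lfloor\tau_z(w)/\ell_{j-1}\rfloor=i$ and $\lfloor\tau_z(w^j)/\ell_{j-1}\rfloor=i-1$. As $\dist(i,k\ZZ)$ has mean $k/4$, there are $\sum_i(p_i'-p_i)=T/8$ such $z$. This proves \eqref{eq:gain}.

Let $L\ge T^2$ and consider the contributing $g$ in \eqref{eq:sum} for $Q=\Delta_L$. If $\pi(\cV)+g$ violates two of the three inequalities defining $\Delta_L$, then $g$ is within $O(T)$ of a corner. By \eqref{eq:size} these $g$ contribute $O(T^2|\cV|)=O(2^kTL)$ in total. If only $x_1+x_2<L$ is violated, then $\cV^g=\cV\setminus\cV_\tau$ for a constant cut $\tau$. There are $O(TL)$ such $g$, and by Lemma \ref{lem:J} they also contribute $O(2^kTL)$.

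For the remaining $g$ we have $\cV^g=\cV_\tau$ for some cut, so their contribution is non-negative. Among them are the points $g=(z,y)$ with $0\le z<T/2$ and $T/2\le y<L-T/2$, for which $\tau=\tau_z$. Hence, for all large even $k$ and all $L\ge T^2$,
\begin{equation}\label{eq:Z2}
\sig H[\Delta_L]\ge(L-T)\,k\,2^{k-4}\,T-O(2^kTL)\ge c\,k\,|\cV|\,L .
\end{equation}
Given $L$, take the largest even $k$ with $T^2\le L$. Then $k\ge c\log L/\log\log L$, and \eqref{eq:sig} finishes the proof.
\end{proof}

\subsection{An aperiodic operator}\label{sec:single}

\begin{proof}[Proof of Theorem \ref{thm:lower}(c)]
Let $k_1<k_2<\dots$ be large even numbers, to be chosen below. Let $H_i$ be the operator of the previous proof for $k=k_i$. We view it as a weighted graph on $\ZZ^2\times\{0,\dots,v_i-1\}$, where $v_i=|\cV|$. Its degree is at most $3$, and its entries lie in a fixed finite set.

We redraw $H_i$ as a \emph{layer} of period $p_i:=2^iv_i$. Put the vertex $(x,a)$ at the site
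\[
p_ix+(2^ia+2^{i-1})(1,1)
\]
and call it a \emph{main vertex}. For each edge, join the sites of its endpoints by a route which runs first horizontally and then vertically, starting from the endpoint with the smaller $a$. Put two new vertices with diagonal entry zero at every site of the route. If the edge has weight $\alpha$, replace it by the path through these vertices with weights $1,-1,\dots,1,-1,\alpha$.

The routes of layer $i$ run along rows and columns congruent to $2^{i-1}$ modulo $2^i$, so different layers use different rows and columns. The main vertices on such a line are $p_i$ apart. Each segment on the line ends at one of them and is shorter than $2p_i$. Hence all layers together put a bounded number of vertices at each site. Order these by layer, and within a layer by a periodic rule. Then add isolated vertices with diagonal entry zero until all sites carry equally many vertices.

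This defines an operator $H$ of range $1$. It is invariant with respect to the colouring of $x$ by the blocks $H(x,x+y)$, $\|y\|_1\le1$, which takes finitely many values. For each $i$, this colouring agrees with a periodic one outside the rows and columns in $2^i\ZZ+\{-1,0,1\}$. Thus all frequencies exist along squares.

Let $\sigma_i(A)$ be the signature of layer $i$ restricted to a finite set $A$. Routes contained in $A$ contract to the original edges by (R1). The remnants of the other routes are pendant or isolated paths with an even number of new vertices, and disappear by (R2). So $\sigma_i(A)$ is the signature of the graph formed by the main vertices in $A$ and the edges whose routes lie in $A$. Each layer is a sum of pieces of bounded diameter and signature zero, and the main vertices of the layers beyond $i$ lie on rows in $2^i\ZZ$. Therefore $\sig H[U]=o(|U|)$ along squares, and \eqref{eq:sig} applies.

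Let $L_i:=(4k_i^{k_i+1})^2$ and $S_i:=p_iL_i$, and let $A$ be any translate of $\Delta_{S_i}$. The boundary of $A$ meets $O(L_i)$ period cells of layer $i$. Hence the graph computing $\sigma_i(A)$ differs from a translate of $H_i[\Delta_{L_i}]$ in $O(v_iL_i)$ vertices and edges. By \eqref{eq:Z2} and (R3),
\[
\sigma_i(A)\ge(ck_i-O(1))\,2^{-i}S_i .
\]
The earlier layers contribute at most $C_iS_i$ in absolute value, where $C_i$ depends only on $k_1,\dots,k_{i-1}$. If $p_{i+1}>S_i$, the later layers have at most one main vertex in each row of $A$, and contribute at most $S_i$. Choosing the $k_i$ successively large enough, we obtain $\sig H[A]\ge iS_i$ for all $i$ and all translates $A$. Now apply \eqref{eq:sig}.
\end{proof}

\section{Open problems}

\subsection*{The rate for the IDS on lattices}
For triangles in $\ZZ^2$, the worst error over all invariant operators of range $1$ lies between $\log L/(L\log\log L)$ and $(\log L)/L$, up to constants. We do not know its exact order.

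\subsection*{Special classes of operators}
The operators in Theorem \ref{thm:lower} were built for the purpose. Does \eqref{eq:ids} hold without the logarithm for adjacency operators of Cayley graphs, or for percolation Hamiltonians?

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
(a) The cardinality is clearly a gauge, and gauges form a convex cone. For a non-empty finite set $E$ and any $A\subseteq G$ put
\[
\chi_E(A):=\mathbf 1[E\cap A\ne\emptyset]-\mathbf 1[E\subseteq A].
\]
The first indicator satisfies the first inequality of \eqref{eq:gauge}, and the second indicator satisfies its reverse. So $\chi_E$ satisfies the first inequality. Applying it to $A$ and $G\setminus B$ gives the second, since $\chi_E$ is invariant under complementation. Now use $|\partial_KA|=\sum_g\chi_{Kg}(A)$.

(b) The function $b^*$ is invariant, and $b\le b^*\le D|\cdot|$ by (a). Let $\varepsilon>0$. There are $K\in\cF(G)$ and $\eta>0$ such that $|\partial_KA|\le\eta|A|$ implies $b(A)\le\varepsilon|A|$. Otherwise, letting $K$ increase to $G$ and $\eta$ decrease to $0$, we would find a F\o lner sequence along which $b(A)>\varepsilon|A|$. Hence the gauge $A\mapsto\varepsilon|A|+\frac D\eta|\partial_KA|$ dominates $b$. It follows that $\limsup b^*(U_j)/|U_j|\le\varepsilon$ along every F\o lner sequence. The last assertion is obvious.

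(c) This is the standard uncrossing argument, see for instance \cite{ST}. If two members $A,B$ of the family intersect, then by \eqref{eq:gauge} we may assume $\beta(A\setminus B)\le\beta(A)$. Replace $A$ by $A\setminus B$. This preserves the union and lowers the total cardinality, so the process terminates.
\end{proof}

\begin{Proposition}\label{prop:rules}
Regard a real symmetric matrix as a weighted graph, and let $v$ be a vertex with diagonal entry zero.
\begin{itemize}
\item[(R1)] Suppose that $v$ has exactly two neighbours, which are not adjacent and are joined to $v$ with weights $1$ and $-1$. Then deleting $v$ and merging the neighbours, with their entries added, preserves the signature.
\item[(R2)] If $v$ has exactly one neighbour, then deleting both preserves the signature.
\item[(R3)] Deleting any vertex changes the signature by at most $1$, and deleting any edge changes it by at most $2$.
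\end{itemize}
\end{Proposition}

\begin{proof}
In (R1) and (R2) the quadratic form is $2yz+q(z,u)$, where $y$ is the variable of $v$, $z$ is a non-zero linear form in the other variables, and $u$ completes $z$ to a coordinate system. Write $q(z,u)=q(0,u)+z\mu(z,u)$ with $\mu$ linear. The form becomes $z(2y+\mu)+q(0,u)$, which has the same signature as $q(0,u)$. Setting $z=0$ merges the two neighbours in (R1) and deletes the neighbour in (R2).

The first part of (R3) follows from Cauchy interlacing. For the second, delete one endpoint of the edge from both matrices.
\end{proof}

\end{document}
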